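\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Complex}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\An}{\mathbb A}
\newcommand{\A}{\mathscr A}
\newcommand{\C}{\mathscr C}
\newcommand{\dd}{\textup{d}}
\newcommand{\im}{\textup{i}}
\newcommand{\la}{\lambda}

\begin{document}

\title[Inversion of elliptic integral operators]
{A short proof of the inversion formulas for elliptic integral operators
on root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the (A,A) and (A,C) inversion formulas of
Spiridonov and Warnaar. Multidimensional residue calculus is replaced by
a partial fraction expansion and an analytic continuation in one
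parameter. We then deduce their conjectured (C,A) inversion formula, and
with it their elliptic beta integral of type A.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A beta integral with sufficiently many parameters gives rise to an
integral transform, in which some of the parameters serve as external
variables. At the elliptic level the basic example is Spiridonov's beta
integral \cite{S01}, and the resulting operator is the integral Bailey
transform of \cite{S04}, also known as the elliptic Fourier transform.
The type I extensions of this beta integral to the root systems A$_n$ and
C$_n$ were conjectured in \cite{S03} and \cite{vDS}, and proved by Rains
\cite{Rains} and Spiridonov \cite{S07}.

Spiridonov and Warnaar \cite{SW} attached transforms to both type I
integrals. These depend on a parameter $t$, and are inverted essentially
by replacing $t$ with $t^{-1}$. The main results of \cite{SW} are two
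such inversion formulas, labelled (A,A) and (A,C). A third one, labelled
(C,A), is conjectured there. The proof, which is written out for (A,C),
breaks a deformed $n$-dimensional contour into tori of all dimensions.
Several inductions keep track of the iterated residues, and a vanishing
case of the type I integral shows that all terms but one cancel. This
takes two propositions and four lemmas, and is carried out under an
auxiliary restriction on the point at which the function is recovered.

The proof given here starts from the same two type I integrals. It treats
(A,A) and (A,C) simultaneously, for all $n$ and without the auxiliary
restriction, and it uses no residues, no contour deformations and no
induction. We integrate the beta integral against the given function while
all contours are still tori, and continue the resulting identity in a
single parameter. One elementary formula, Lemma~\ref{lemkey}, provides both
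the continuation and the value at its endpoint.

The idea of degenerating the beta integral is not new. The identity that
we continue is an integral Bailey lemma, or star--triangle relation; see
\cite{S04,DS} for $n=1$ and \cite{BS} for A$_n$. The closest earlier work
is that of Spiridonov and Vartanov \cite{SV}. They showed that the type I
integrals turn into delta functions when the product of two parameters
tends to $pq$, and pointed out the connection with the inversion formula.
However, a limit taken inside the domain of the beta integral forces
$\abs{t}=1$. The theorems of \cite{SW} have $\abs{t}<1$ and concern
functions that are holomorphic only on a prescribed domain.
Lemmas~\ref{lemkey} and \ref{lemcont} are what make the idea work in
that setting. General results on the continuation of integrals of this
kind can be found in the appendix of \cite{Rains}, but we do not need them.

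The main theorem is stated and proved in Section~\ref{secI}. In
Section~\ref{secII} we use it to prove the (C,A) formula, of which we know
no earlier proof, and obtain the A$_n$ beta integral of \cite{SW} as a
consequence. Statements in \cite{SW} are quoted by their numbers in the
arXiv version.

\section{Notation and preliminaries}

The bases $p$ and $q$ lie in the open unit disc, and $M$ is the larger of
$\abs{p}$ and $\abs{q}$. We write Ruijsenaars' elliptic gamma function
\cite{Ruijsenaars} as
\[
\Gamma(\xi)=\prod_{j,k\geq 0}
\frac{1-\xi^{-1}p^{j+1}q^{k+1}}{1-\xi p^jq^k}=\frac{\gamma(\xi)}{1-\xi}.
\]
Several arguments, or signs $\pm$, indicate a product. The following
properties can be read off from the definition.
\begin{itemize}
\item $\gamma(\xi)$ is holomorphic for $0<\abs{\xi}<M^{-1}$, and
$1/\gamma(1)=(p;p)_{\infty}(q;q)_{\infty}$.
\item $1/\Gamma(\xi)$ is holomorphic for $\abs{\xi}>\abs{pq}$ and vanishes
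at $\xi=1$.
\item $\Gamma(\xi,pq/\xi)=1$, and $1/\Gamma(\xi,\xi^{-1})$ is holomorphic
on $\Complex^*$.
\end{itemize}

Fix $n\geq 1$, and put $N=n+1$ and $[n]=\{1,\dots,n\}$. A point
$z\in(\Complex^*)^n$ is given the extra coordinate
$z_N=(z_1\cdots z_n)^{-1}$, and for a scalar $\tau$ we write $\tau z$ and
$\tau/z$ for the $N$-tuples $(\tau z_j)$ and $(\tau/z_j)$. A function is
A$_n$ symmetric if it is invariant under permutations of $z_1,\dots,z_N$.
It is C$_n$ symmetric if it is invariant under permutations and inversions
of $z_1,\dots,z_n$. The unit circle is $\T$, and for $r>1$
\[
\An_r=\{z\in(\Complex^*)^n:\ \abs{z_j}<r\text{ for all }j\in[N]\}.
\]
This is a connected Reinhardt domain containing $\T^n$.

With $\dd z/z=\prod_{j=1}^n\dd z_j/z_j$, the two measures we need are
\begin{align*}
\dd\mu^{\A}(z)&=\frac{\gamma(1)^{-n}}{(2\pi\im)^nN!}
\prod_{1\leq i\neq j\leq N}\frac{1}{\Gamma(z_i/z_j)}\,\frac{\dd z}{z},\\
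\dd\mu^{\C}(z)&=\frac{\gamma(1)^{-n}}{(2\pi\im)^n2^nn!}
\prod_{i=1}^n\frac{1}{\Gamma(z_i^{\pm2})}
\prod_{1\leq i<j\leq n}\frac{1}{\Gamma(z_i^{\pm}z_j^{\pm})}\,\frac{\dd z}{z}.
\end{align*}
To handle both root systems at once, let $w\in(\Complex^*)^n$,
$y\in(\Complex^*)^N$ and $Y=y_1\cdots y_N$, and define the following.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
 & (\omega_1,\dots,\omega_m) & \Lambda(y) & y_j^* & \mu\\ \hline
\text{type A} & (w_1,\dots,w_N) & \Gamma(Y) & Y/y_j & \mu^{\A}\\
\text{type C} & (w_1,w_1^{-1},\dots,w_n,w_n^{-1}) &
\prod_{1\leq i<j\leq N}\Gamma(y_iy_j) & y_j & \mu^{\C}
\end{array}
\]
In either type we set
\[
K(w,y)=\frac{1}{\Lambda(y)}\prod_{i=1}^m\prod_{j=1}^N\Gamma(\omega_iy_j).
\]

\section{Elliptic beta integrals}

We quote the type I integrals from \cite[Corollaries 4.2 and 3.2]{Rains};
see also \cite{S07}. All parameters have modulus less than one.
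If $S=s_1\cdots s_{n+2}$ and $T=t_1\cdots t_{n+2}$ satisfy $ST=pq$, then
\begin{equation}\label{Abeta}
\int_{\T^n}\prod_{i=1}^{n+2}\prod_{j=1}^N\Gamma(s_iw_j,t_i/w_j)\,
\dd\mu^{\A}(w)
=\prod_{i=1}^{n+2}\Gamma(S/s_i,T/t_i)\prod_{i,j=1}^{n+2}\Gamma(s_it_j).
\end{equation}
If $t_1\cdots t_{2n+4}=pq$, then
\begin{equation}\label{Cbeta}
\int_{\T^n}\prod_{i=1}^{2n+4}\prod_{j=1}^n\Gamma(t_iw_j^{\pm})\,
\dd\mu^{\C}(w)=\prod_{1\leq i<j\leq 2n+4}\Gamma(t_it_j).
\end{equation}

These can be merged into one formula. Let $a$ and the entries of
$y,v\in(\Complex^*)^N$ have modulus less than one. Put $V=v_1\cdots v_N$
and $c=aYV$, and suppose that $\abs{c}>\abs{pq}$. Take the parameters
$(y,a)$ and $(v,pq/c)$ in \eqref{Abeta}, or $(y,v,a,pq/c)$ in
\eqref{Cbeta}. Using $\Gamma(pq/\xi)=1/\Gamma(\xi)$ we get, in both types,
\begin{multline}\label{beta}
\int_{\T^n}K(w,y)K(w^{-1},v)
\prod_{i=1}^m\frac{\Gamma(a\omega_i)}{\Gamma(c\omega_i)}\,\dd\mu(w)\\
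=\frac{\prod_{i,j=1}^N\Gamma(y_iv_j)}{\Gamma(YV)}
\prod_{j=1}^N\frac{\Gamma(av_j,ay_j^*)}{\Gamma(c/y_j,c/v_j^*)}.
\end{multline}
By continuity this form remains valid for $pq=0$.

\section{Inversion formulas. I. The pairs (A,A) and (A,C)}\label{secI}

\subsection{Motivation}

Take $y=tx$ and $v=\tau/z$ in \eqref{beta}, and put $\rho=t\tau$. At
$\rho=1$ we have $c=a$, so that the left side is formally the kernel of a
transform with parameter $t^{-1}$ followed by one with parameter $t$. On
the right, $1/\Gamma(\rho^N)$ tends to zero just as the poles of
$\Gamma(\rho x_i/z_j)$ reach the torus, which is how a Poisson kernel
behaves. The obstacle is that \eqref{beta} requires $\abs{\rho}<\abs{t}$.
We shall therefore integrate over $z$ first and continue in $\rho$
afterwards.

\subsection{Main result}

From now on $t$ and $R$ satisfy
\begin{equation}\label{tR}
M<\abs{t}^N<1,\qquad R>\abs{t}^{-1},\qquad MR^N<1.
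\end{equation}
In particular $\abs{pq}<R^{-2N}$. The number $R$ may be arbitrarily close
to $\abs{t}^{-1}$; it is the $\abs{t}^{-1}+\epsilon$ of \cite{SW}.

\begin{theorem}[\textbf{(A,A) and (A,C) inversion formulas}]\label{thmmain}
Let $f$ be A$_n$ symmetric and holomorphic on $\An_R$. In both types, and
for all $x$ such that $\abs{x_j}<\abs{t}^{-1}$ for $j\in[N]$,
\begin{equation}\label{inv}
\int_{\T^n}\biggl(\int_{C_w^n}
\frac{\prod_{i=1}^m\prod_{j=1}^N
\Gamma(t\omega_ix_j,t^{-1}\omega_i^{-1}z_j^{-1})}
{\Lambda(tz)\Lambda(t^{-1}/z)}\,f(z)\,\dd\mu^{\A}(z)\biggr)\dd\mu(w)=f(x).
\end{equation}
\end{theorem}

The denominator is $\Gamma(t^N,t^{-N})$ in type A, and
$\prod_{i<j}\Gamma(t^2z_iz_j,t^{-2}z_i^{-1}z_j^{-1})$ in type C. Thus
\eqref{inv} comprises Theorems 5.1 and 5.2 of \cite{SW}, without their
hypothesis $\abs{x_1},\dots,\abs{x_n}>1$. The case $n=1$ is their
Theorem 4.1.

For the deformed torus $C_w^n$ we use the rigorous definition given in
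\cite[Section 5.1]{SW}. One replaces the factors
$\Gamma(t^{-1}\omega_i^{-1}z_j^{-1})$ by $\Gamma(u_i/z_j)$, integrates
over $\T^n$ for $\abs{u_i}<1$, and continues analytically to
$u_i=t^{-1}\omega_i^{-1}$. The proof will show that this continuation,
taken in the domain $0<\abs{u_i}<R$, exists and is single valued. We may
ignore the null set of $w$ for which two of the $\omega_i$ coincide.

\subsection{Proof of Theorem~\ref{thmmain}}

The first lemma does not involve elliptic functions.

\begin{lemma}\label{lemkey}
Let $r>1$ and let $\phi$ be holomorphic on $\An_r$. Then $\phi$ extends
from the hypersurface $y_1\cdots y_N=1$ to a holomorphic function
$\tilde\phi$ on the polydisc $\{y\in\Complex^N:\abs{y_j}<r\}$ such that,
for distinct $u_1,\dots,u_m$ with $0<\abs{u_i}<1$,
\begin{equation}\label{key}
\frac{1}{(2\pi\im)^n}\int_{\T^n}
\frac{\phi(z)}{\prod_{i=1}^m\prod_{j=1}^N(1-u_i/z_j)}\,\frac{\dd z}{z}
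=\sum_{k\in[m]^N}b_{k_1}\cdots b_{k_N}\,
\frac{\tilde\phi(u_{k_1},\dots,u_{k_N})}{1-u_{k_1}\cdots u_{k_N}},
\end{equation}
where $b_i=\prod_{l\neq i}(1-u_l/u_i)^{-1}$. If $\phi$ depends
holomorphically on parameters, so does $\tilde\phi$.
\end{lemma}

\begin{proof}
Each Laurent monomial can be written uniquely as
$z^{\alpha}=z_1^{\alpha_1}\cdots z_N^{\alpha_N}$ with $\min_j\alpha_j=0$.
Let $\phi=\sum c_{\alpha}z^{\alpha}$ be the Laurent expansion on $\An_r$,
and let $1<\sigma<r$. If $\alpha_l=0$, apply Cauchy's estimate on the torus
$\{\abs{z_j}=\sigma\text{ for }j\neq l\}\subset\An_r$. This gives
$c_{\alpha}=O(\sigma^{-\alpha_1-\dots-\alpha_N})$, locally uniformly in
any parameters. Hence $\tilde\phi(y)=\sum c_{\alpha}y^{\alpha}$ is
holomorphic on the polydisc.

Let all $\abs{y_j}<1$. Expanding geometric series shows that the constant
term of $z^{\alpha}/\prod_j(1-y_j/z_j)$ is
$y^{\alpha}\sum_{l\geq0}(y_1\cdots y_N)^l$. Therefore
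\[
\frac{1}{(2\pi\im)^n}\int_{\T^n}
\frac{\phi(z)}{\prod_{j=1}^N(1-y_j/z_j)}\,\frac{\dd z}{z}
=\frac{\tilde\phi(y)}{1-y_1\cdots y_N}.
\]
To obtain \eqref{key}, insert the partial fraction expansion
$\prod_i(1-u_i/z_j)^{-1}=\sum_ib_i/(1-u_i/z_j)$ for each $j\in[N]$.
\end{proof}

Let $h$ be A$_n$ symmetric and holomorphic on $\An_R$, and let $D$ be the
annulus $R^{-1}<\abs{\tau}<R$. For $\tau\in D$ with $\abs{\tau}<1$ put
\begin{equation}\label{F}
(F_{\tau}h)(w)=\int_{\T^n}K(w^{-1},\tau/z)\,h(z)\,\dd\mu^{\A}(z).
\end{equation}

\begin{lemma}\label{lemcont}
The function $(F_{\tau}h)(w)$ extends holomorphically to a neighbourhood
of $D\times\T^n$. Its value at $\tau=t^{-1}$ is the integral \eqref{F}
with $\T^n$ replaced by $C_w^n$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemkey} to
\[
\phi(z)=\frac{\gamma(1)^{-n}}{N!}\,
\frac{h(z)\prod_{i=1}^m\prod_{j=1}^N\gamma(u_i/z_j)}
{\Lambda(\tau/z)\prod_{i\neq j}\Gamma(z_i/z_j)}.
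\]
This is holomorphic for $z\in\An_R$, $0<\abs{u_i}<R$ and $\tau\in D$.
Indeed, $\abs{z_j}>R^{-n}$ gives $\abs{u_i/z_j}<R^N<M^{-1}$, and the
arguments of the gamma functions in $\Lambda(\tau/z)$ have modulus greater
than $R^{-2N}$. So the right side of \eqref{key} is the meromorphic
continuation, to all these $u$ and $\tau$, of
\[
\int_{\T^n}\frac{\prod_{i,j}\Gamma(u_i/z_j)}{\Lambda(\tau/z)}\,
h(z)\,\dd\mu^{\A}(z).
\]
Setting $u_i=\tau/\omega_i$ we obtain a meromorphic continuation of
$F_{\tau}h$. If $\tau=t^{-1}$ and the $\omega_i\in\T$ are distinct, no
denominator in \eqref{key} vanishes, and the value is by definition the
integral over $C_w^n$.

It remains to rule out poles. Suppose that $u_{k_1}\cdots u_{k_N}=1$.
Then $z=(u_{k_1},\dots,u_{k_N})$ is a point of $\An_R$, and we claim that
$\phi(z)=0$. If two of the indices $k_j$ agree, the factor
$\prod_{i\neq j}1/\Gamma(z_i/z_j)$ vanishes. Let them be distinct.
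In type A they form a permutation of $[N]$, so that $\tau^N=1$.
In type C, any $n+1$ of the $2n$ numbers $\tau w_l^{\pm1}$ include a pair
$\tau w_l,\tau w_l^{-1}$, so that $z_iz_j=\tau^2$ for some $i<j$.
In both cases $1/\Lambda(\tau/z)$ contains the factor $1/\Gamma(1)=0$,
which proves the claim. Since the zeros of $1-u_{k_1}\cdots u_{k_N}$ are
simple in $\tau$, each fraction on the right of \eqref{key} is holomorphic
in $(\tau,w)$.

The coefficients $b_i$ depend on $w$ alone. The polar set of $F_{\tau}h$
is therefore a union of irreducible components of the hypersurfaces
$\omega_i=\omega_l$, on which $\tau$ is unconstrained. Each such component
meets the region where all $\abs{u_i}<1$, and there the integral \eqref{F}
is holomorphic. Hence the polar set is empty.
\end{proof}

\begin{proposition}\label{propinv}
For $h$ as above and $x\in\T^n$,
\[
\int_{\T^n}K(w,tx)\,(F_{1/t}h)(w)\,\dd\mu(w)=h(x).
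\]
\end{proposition}

\begin{proof}
By continuity we may assume that $x_{k_1}\cdots x_{k_N}\neq1$ whenever
$k\in[N]^N$ is not a permutation. In particular the $x_j$ are distinct.

Let $R^{-1}<\abs{\rho}<\abs{t}$ and $z\in\T^n$. In \eqref{beta} take
\[
y=tx,\qquad v=(\rho/t)/z,\qquad a=t^2,\qquad c=t^2\rho^N,
\]
which is allowed because $\abs{c}>R^{-N-2}\geq R^{-2N}$. Let $E(z,\rho)$
denote the last product in \eqref{beta}. Multiply by $h(z)$ and integrate
against $\dd\mu^{\A}(z)$. By Fubini's theorem,
\begin{multline}\label{bailey}
\int_{\T^n}K(w,tx)\,(F_{\rho/t}h)(w)
\prod_{i=1}^m\frac{\Gamma(t^2\omega_i)}{\Gamma(t^2\rho^N\omega_i)}\,
\dd\mu(w)\\
=\frac{1}{\Gamma(\rho^N)}\int_{\T^n}\prod_{i,j=1}^N\Gamma(\rho x_i/z_j)\,
E(z,\rho)\,h(z)\,\dd\mu^{\A}(z).
\end{multline}

Now let $R^{-1}<\abs{\rho}\leq1$. The arguments $av_j$ and $ay_j^*$ in
the numerator of $E$ have modulus at most $\abs{t}$. The arguments $c/y_j$
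and $c/v_j^*$ in its denominator have modulus $\abs{t}^i\abs{\rho}^l$ with
$i,l\geq0$ and $i+l\leq N+2$, and this exceeds $\abs{pq}$. So $E$ is
holomorphic near $\T^n\times\{R^{-1}<\abs{\rho}\leq1\}$. It is A$_n$
symmetric in $z$. Moreover $E(x,1)=1$, because at that point $c=a$,
$v_j=1/y_j$ and $v_j^*=1/y_j^*$.

Together with Lemma~\ref{lemcont}, this shows that both sides of
\eqref{bailey} are holomorphic on the annulus $R^{-1}<\abs{\rho}<1$.
They therefore agree on all of it. As $\rho\to1$, the left side tends to
the integral in the proposition, again by Lemma~\ref{lemcont}.

On the right side we apply Lemma~\ref{lemkey}, with $r$ and $\rho$ close
to $1$, $m=N$, $u_i=\rho x_i$ and
\[
\phi(z)=\frac{\gamma(1)^{-n}}{N!}\,
\frac{\prod_{i,j}\gamma(\rho x_i/z_j)}{\prod_{i\neq j}\Gamma(z_i/z_j)}\,
E(z,\rho)\,h(z).
\]
The result is
\[
\frac{1}{\gamma(\rho^N)}\sum_{k\in[N]^N}b_{k_1}\cdots b_{k_N}\,
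\tilde\phi(\rho x_{k_1},\dots,\rho x_{k_N})\,
\frac{1-\rho^N}{1-\rho^Nx_{k_1}\cdots x_{k_N}}.
\]
The last fraction equals $1$ if $k$ is a permutation, and tends to $0$
otherwise. As $\phi$ is symmetric, the limit is
$N!\,b_1\cdots b_N\,\phi(x)/\gamma(1)$, with $\phi$ taken at $\rho=1$.
This equals $h(x)$, since
\[
b_1\cdots b_N=\prod_{i\neq j}\frac{1}{1-x_i/x_j},\qquad
\phi(x)\big|_{\rho=1}=\frac{\gamma(1)}{N!}\,h(x)
\prod_{i\neq j}(1-x_i/x_j).\qedhere
\]
\end{proof}

To finish, take $h(z)=f(z)/\Lambda(tz)$. This is holomorphic on $\An_R$,
because the arguments $t^N$ and $t^2z_iz_j$ have modulus greater than
$R^{-N}$ there. By Lemma~\ref{lemcont}, the left side of \eqref{inv} is
\[
\int_{\T^n}\prod_{i,j}\Gamma(t\omega_ix_j)\,(F_{1/t}h)(w)\,\dd\mu(w).
\]
This is a holomorphic function of $x\in\An_{1/\abs{t}}$. By
Proposition~\ref{propinv} it equals $\Lambda(tx)h(x)=f(x)$ on $\T^n$, and
hence everywhere on $\An_{1/\abs{t}}$. Theorem~\ref{thmmain} is proved.
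\qed

\section{Inversion formulas. II. The pair (C,A)}\label{secII}

\subsection{Main result}

In this section $K$ is the kernel of type C, and \eqref{tR} remains in
force. For $w\in\T^n$ let $C_w=C_w^{-1}$ be a Jordan curve in the annulus
$D$ which winds once positively around $0$ and has
$t^{-1}w_1,\dots,t^{-1}w_N$ in its interior. The symbol $C_w^n$ now means
the Cartesian power of this curve. The following is Conjecture 5.1 of
\cite{SW}.

\begin{theorem}[\textbf{(C,A) inversion formula}]\label{thmCA}
Let $f$ be C$_n$ symmetric and holomorphic on $D^n$. If
$\abs{t}<\abs{x_j}<\abs{t}^{-1}$ for $j\in[n]$, then
\begin{equation}\label{invCA}
\int_{\T^n}K(x,t/w)\biggl(\int_{C_w^n}K(z,t^{-1}w)\,f(z)\,
\dd\mu^{\C}(z)\biggr)\dd\mu^{\A}(w)=f(x).
\end{equation}
\end{theorem}

\subsection{A consequence of Theorem~\ref{thmCA}}

The next result is \cite[Theorem 5.3]{SW}. It was found there by running
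the (A,C) formula backwards, and confirmed by means of $q$-difference
equations. As observed in \cite[Section 5.2]{SW}, it follows directly once
the (C,A) formula is known.

\begin{theorem}\label{thmSWbeta}
Let $S=s_1\cdots s_{n+3}$, and suppose that $\abs{s_j}$, $\abs{t_i}$ and
$\abs{pq/(St_i)}$ are less than one for $i\in[n]$ and $j\in[n+3]$. Then
\begin{multline*}
\int_{\T^n}\prod_{j=1}^N
\frac{\prod_{i=1}^n\Gamma(t_iz_j)\prod_{i=1}^{n+3}\Gamma(s_i/z_j)}
{\prod_{i=1}^n\Gamma(St_i/z_j)}
\prod_{1\leq i<j\leq N}\Gamma(Sz_i^{-1}z_j^{-1})\,\dd\mu^{\A}(z)\\
=\prod_{i=1}^n\prod_{j=1}^{n+3}\frac{\Gamma(t_is_j)}{\Gamma(St_i/s_j)}
\prod_{1\leq i<j\leq n+3}\Gamma(Ss_i^{-1}s_j^{-1}).
\end{multline*}
\end{theorem}

\begin{proof}
By continuity we may assume $pq\neq0$. Put $t^2=pq/S$, and suppose first
that $M<\abs{t}^N<1$. For $R$ close to $\abs{t}^{-1}$ we may take
$f(z)=\prod_{i=1}^n\prod_{j=1}^{n+3}\Gamma(ts_jz_i^{\pm})$ in
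\eqref{invCA}. Formula \eqref{Cbeta} holds without the bound on its
parameters if $\T$ is replaced by a contour that encloses the points
$t_ip^jq^k$, $j,k\geq0$, and excludes their reciprocals
\cite[Section 3]{Rains}. With the parameters $(t^{-1}w,ts)$ it evaluates
the inner integral as
$\prod_{i,j}\Gamma(s_iw_j)\prod_{i<j}\Gamma(t^2s_is_j)$.
Substituting $w=z^{-1}$ and $x_i=t_i/t$, and using
$\Gamma(t^2\xi)=1/\Gamma(S/\xi)$, we obtain the stated identity on a
nonempty open set of parameters. Both sides are holomorphic on the whole
parameter domain, which is connected because it is defined by linear
inequalities in $\log\abs{s_j}$ and $\log\abs{t_i}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmCA}}

We show that, as a power series in $p$ and $q$, the operator $F_{\tau}$ is
invertible. The left inverse supplied by Proposition~\ref{propinv} is then
also a right inverse.

First we reduce to power series. Let $\abs{t}^{-1}<r<R$. As a function of
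each $z_i\in D$, the inner integrand in \eqref{invCA} has poles only at
$t^{-1}w_j$ and $tw_j^{-1}$. So $C_w$ may be replaced by the cycle
$r\T-\T+r^{-1}\T$, which has the same winding numbers and does not depend
on $w$. It follows that the left side of \eqref{invCA} is holomorphic in
$x$ and continuous in $f$ for locally uniform convergence. We may
therefore assume that $x\in\T^n$ and that $f$ is a Laurent polynomial.
The left side is then holomorphic in $(p,q)$ on the bidisc $M<R^{-N}$, and
it suffices to compare Taylor series at $p=q=0$.

Let $V^{\A}$ and $V^{\C}$ be the spaces of A$_n$ and C$_n$ symmetric
Laurent polynomials. They have bases of Schur functions
$\chi^{\A}_{\la}(z_1,\dots,z_N)$ and symplectic characters
$\chi^{\C}_{\la}(w)$, indexed by the partitions $\la$ with at most $n$
parts. At $p=q=0$ the measures $\mu^{\A}$ and $\mu^{\C}$ are those of
Weyl's integration formula, for which these bases are orthonormal
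\cite{Weyl}. The kernel becomes
\begin{equation}\label{little}
K(w,y)\big|_{p=q=0}
=\frac{\prod_{1\leq i<j\leq N}(1-y_iy_j)}
{\prod_{i=1}^n\prod_{j=1}^N(1-w_iy_j)(1-w_i^{-1}y_j)}
=\sum_{\la}\chi^{\C}_{\la}(w)\chi^{\A}_{\la}(y)
\end{equation}
for $w\in\T^n$ and $\abs{y_j}<1$. This is the classical symplectic Cauchy
identity \cite{Littlewood,Weyl}. To verify it for $N=n+1$ variables $y_j$,
take the $N\times N$ determinant whose last row consists of ones and whose
other entries are
\[
\frac{w_i-w_i^{-1}}{y_j+y_j^{-1}-w_i-w_i^{-1}}
=\sum_{k\geq1}(w_i^k-w_i^{-k})y_j^k.
\]
Cauchy's determinant evaluates it as the middle member of \eqref{little}
times the two Weyl denominators. The Cauchy--Binet formula gives the right
member times the same factor.

Alongside $F_{\tau}$ we consider, for $0<\abs{\tau}<1$ and $x\in\T^n$,
\[
(G_{\tau}g)(x)=\int_{\T^n}K(z,\tau x)\,g(z)\,\dd\mu^{\C}(z).
\]
The Taylor series of $\gamma(\xi)^{\pm1}$ in $p,q$ has constant term $1$,
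and its coefficients are Laurent polynomials in $\xi$. Let $h\in V^{\A}$
and $g\in V^{\C}$. Each Taylor coefficient of the integrand of
$F_{\tau}h$ or $G_{\tau}g$ is then the kernel \eqref{little}, times Weyl's
measure, times a Laurent polynomial in all the variables and $\tau$ with
the appropriate symmetries. By orthogonality, the Taylor coefficients of
$F_{\tau}h$ lie in $V^{\C}[\tau^{\pm1}]$, and those of $G_{\tau}g$ in
$V^{\A}[\tau^{\pm1}]$. For every $\tau\neq0$ we thus obtain
$\Complex[[p,q]]$-linear maps
\[
\mathbf F_{\tau}\colon V^{\A}[[p,q]]\to V^{\C}[[p,q]],\qquad
\mathbf G_{\tau}\colon V^{\C}[[p,q]]\to V^{\A}[[p,q]].
\]
The constant term of $\mathbf F_{\tau}$ is the bijection
$\chi^{\A}_{\la}\mapsto\tau^{\abs{\la}}\chi^{\C}_{\la}$, so
$\mathbf F_{\tau}$ is invertible.

At $\tau=t^{-1}$ these maps give the Taylor series of the integrals over
the deformed contours. For $\mathbf F$ this holds because
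Lemma~\ref{lemcont} and its proof allow $p$ and $q$ as further holomorphic
parameters, so that the Taylor coefficients of $F_{\tau}h$ are holomorphic
in $\tau\in D$. For $\mathbf G$, fix $w$ and consider one Taylor
coefficient of the integrand $K(z,\tau w)g(z)\,\dd\mu^{\C}(z)$. In each
variable $z_i$ the integral picks up the residues at $0$ and at the points
$\tau w_j$. This is so both for $\T$ with $\abs{\tau}<1$ and for $C_w$
with $\tau=t^{-1}$, and the result is the same rational function of $\tau$.

Proposition~\ref{propinv} now gives $\mathbf G_t\mathbf F_{1/t}=1$ for
every $t$ with $0<\abs{t}<1$. The coefficients of
$\mathbf G_t\mathbf F_{1/t}h$ are Laurent polynomials in $t$, so this
holds for all $t\neq0$. Since $\mathbf F_{1/t}$ is invertible, also
$\mathbf F_{1/t}\mathbf G_t=1$ for all $t\neq0$. Replacing $t$ by $t^{-1}$
yields $\mathbf F_t\mathbf G_{1/t}f=f$, which is the Taylor expansion of
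\eqref{invCA}. \qed

\begin{thebibliography}{99}

\bibitem{BS}
F. Br\"unner and V. P. Spiridonov,
\emph{A duality web of linear quivers},
Phys. Lett. B \textbf{761} (2016), 261--264; arXiv:1605.06991.

\bibitem{DS}
S. E. Derkachov and V. P. Spiridonov,
\emph{Yang--Baxter equation, parameter permutations, and the elliptic beta
integral}, Russian Math. Surveys \textbf{68} (2013), 1027--1072;
arXiv:1205.3520.

\bibitem{vDS}
J. F. van Diejen and V. P. Spiridonov,
\emph{Elliptic Selberg integrals},
Internat. Math. Res. Notices (2001), no. 20, 1083--1110.

\bibitem{Littlewood}
D. E. Littlewood,
\emph{The Theory of Group Characters and Matrix Representations of Groups},
2nd ed., Oxford University Press, 1950.

\bibitem{Rains}
E. M. Rains,
\emph{Transformations of elliptic hypergeometric integrals},
Ann. of Math. \textbf{171} (2010), 169--243; arXiv:math/0309252.

\bibitem{Ruijsenaars}
S. N. M. Ruijsenaars,
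\emph{First order analytic difference equations and integrable quantum
systems}, J. Math. Phys. \textbf{38} (1997), 1069--1146.

\bibitem{S01}
V. P. Spiridonov,
\emph{On the elliptic beta function},
Russian Math. Surveys \textbf{56} (2001), 185--186.

\bibitem{S03}
V. P. Spiridonov,
\emph{Theta hypergeometric integrals},
Algebra i Analiz \textbf{15} (2003), no. 6, 161--215.

\bibitem{S04}
V. P. Spiridonov,
\emph{A Bailey tree for integrals},
Theoret. and Math. Phys. \textbf{139} (2004), 536--541.

\bibitem{S07}
V. P. Spiridonov,
\emph{Short proofs of the elliptic beta integrals},
Ramanujan J. \textbf{13} (2007), 265--283; arXiv:math/0408369.

\bibitem{SV}
V. P. Spiridonov and G. S. Vartanov,
\emph{Vanishing superconformal indices and the chiral symmetry breaking},
J. High Energy Phys. (2014), no. 6, 062; arXiv:1402.2312.

\bibitem{SW}
V. P. Spiridonov and S. O. Warnaar,
\emph{Inversions of integral operators and elliptic beta integrals on root
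systems}, Adv. Math. \textbf{207} (2006), 91--132; arXiv:math/0411044.

\bibitem{Weyl}
H. Weyl,
\emph{The Classical Groups}, 2nd ed., Princeton University Press, 1946.

\end{thebibliography}

\end{document}
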